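\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{teor}{Theorem}[section]
\newtheorem{defin}[teor]{Definition}
\newtheorem{remar}[teor]{Remark}
\newtheorem{corol}[teor]{Corollary}
\newtheorem{lemma}[teor]{Lemma}

\newcommand{\fdim}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\dimostr}{\noindent{\bf Proof: }}
\newcommand{\step}[1]{\smallskip\noindent{\em #1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\K}{K\"{a}hler}

\begin{document}

\centerline{\LARGE\bf Bounded domains and their relatives}

\vspace{0.5cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Two \K\ manifolds are {\em relatives} if they have a \K\ submanifold in common.
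Di Scala and Loi proved that a bounded domain with its Bergman metric is not a relative of a projective \K\ manifold.
We prove that no positive multiple of the Bergman metric of any bounded domain is even weakly relative to a projective \K\ manifold or to a flag manifold (Theorem \ref{main}).
The key fact is that a \K\ submanifold of a product of arbitrarily rescaled projective spaces has no non-degenerate \K\ immersion into $\C P^\infty$ (Theorem \ref{rank}).
We also settle the flat case, where the expected rigidity fails:
$\C^N$ is a relative of some bounded domain with its Bergman metric if and only if $N\geq 3$ (Theorem \ref{flat}).
The non-existence results are local, and assume neither homogeneity nor any knowledge of the Bergman kernel.

\vspace{0.3cm}
\noindent
{\it Subj.Class}: 53C55, 32A25, 32H02.
\end{abstract}

\section{Introduction}

Calabi \cite{ca} determined when one complex space form admits a holomorphic isometric immersion (a {\em \K\ immersion}) into another. Umehara \cite{um} showed that finite dimensional space forms with curvatures of different signs do not even share a \K\ submanifold. Di Scala and Loi \cite{dl} studied this question for general \K\ manifolds, using the following terminology.

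\begin{defin}
Two \K\ manifolds $M_1$, $M_2$ are {\em relatives} if some \K\ manifold of positive dimension has \K\ immersions into both. They are {\em weakly relatives} if there are \K\ immersions $S_1\to M_1$ and $S_2\to M_2$, where $S_1$ and $S_2$ have positive dimension and are locally isometric as Riemannian manifolds.
\end{defin}

The main theorem of \cite{dl} says that a bounded domain $D\subset\C^n$ with its Bergman metric $g_B$ is not a relative of a projective \K\ manifold, that is, of a submanifold of $(\C P^N,g_{FS})$ with $N<\infty$. Its proof rests on Calabi's rigidity theorem and gives no information on $cg_B$ for irrational $c$.

Arbitrary multiples were treated in \cite{dl} for symmetric domains, and by Mossa \cite{mo} for homogeneous ones. Zedda \cite{ze} gave a criterion that covers certain Hartogs domains. It requires all large multiples of the metric to be induced by $\C P^\infty$, a property she records as open for general bounded domains. Extending \cite{lm}, Loi, Mossa and Zuddas \cite{lmz} proved that a {\em homogeneous} bounded domain is not weakly relative to the product of a flat space and a flag manifold. Our aim is to find what remains of this for an arbitrary bounded domain.

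For positive real numbers $\lambda_1,\dots,\lambda_r$ and finite $N_1,\dots,N_r$ put
$$\PP_\lambda=(\C P^{N_1},\lambda_1g_{FS})\times\dots\times(\C P^{N_r},\lambda_rg_{FS}).$$
Our first result is the following.

\begin{teor}\label{main}
For every bounded domain $D\subset\C^n$, every $c>0$ and every $\lambda$, the manifolds $(D,cg_B)$ and $\PP_\lambda$ are not weakly relatives.
\end{teor}

An invariant \K\ form on a flag manifold is a positive combination of the Fubini--Study forms pulled back from fundamental representations (see \cite[Ch.~8]{besse}). So every flag manifold is a \K\ submanifold of some $\PP_\lambda$, and we obtain:

\begin{corol}
A bounded domain with any positive multiple of its Bergman metric is not weakly relative to a projective \K\ manifold, nor to a simply connected compact homogeneous \K\ manifold.
\end{corol}

Theorem \ref{main} is deduced from a statement in which no domain appears. Call a map into $\C P^\infty$ {\em degenerate} if its image lies in a finite dimensional projective subspace.

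\begin{teor}\label{rank}
Let $S$ be a connected \K\ manifold of positive dimension with a \K\ immersion into $\PP_\lambda$. Then every \K\ immersion $S\to\C P^\infty$ is degenerate. If $r=1$ and such an immersion exists, then $\lambda_1$ is rational.
\end{teor}

For two finite dimensional projective spaces the rationality is known, see \cite{cdy}.

We turn to flat space. Euclidean space is not a relative of a bounded symmetric domain (Huang and Yuan \cite{hy}). The same has been proved for homogeneous domains and for many domains with explicit Bergman kernel; see \cite{ch}, \cite{chw} and their references. These results suggest a general theorem. It holds in dimensions one and two, and in no other.

\begin{teor}\label{flat}
Let $\C^N$ carry its flat metric.
\begin{itemize}
\item[\rm(i)] If $N\le2$, then $(D,cg_B)$ and $\C^N$ are not weakly relatives, for any bounded domain $D$ and any $c>0$.
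\item[\rm(ii)] There are a bounded domain $D\subset\C^4$, containing $\D\times\{0\}$ as a closed submanifold, and a proper holomorphic embedding $h:\D\to\C^3$ of the unit disc, such that the Bergman kernel of $D$ satisfies
$$K_D\big((z,0),(w,0)\big)=e^{\la h(z),h(w)\ra},\qquad z,w\in\D.$$
Hence $(D,cg_B)$ and $\C^N$ are relatives for all $N\ge3$ and $c>0$. They even share a complete \K\ submanifold.
\end{itemize}
\end{teor}

\section{Proof of the main results}

The potentials of the Bergman, Fubini--Study and flat metrics are $\log K_D(z,z)$, $\log|Z|^2$ and $|x|^2$. A kernel $k(z,w)$ is {\em positive} on a set if all matrices $(k(z_a,z_b))$ formed from its points are positive semidefinite.

Let $S$ be a connected real analytic \K\ manifold with local potential $\log k(z,z)$, where $k(z,w)$ is holomorphic in $z$ and $\bar w$. We use two theorems of Calabi \cite{ca}.
\begin{itemize}
\item[(C1)] A neighbourhood of a point has a \K\ immersion into $\C P^\infty$ if and only if $k$ is positive near that point. Every such immersion has a local holomorphic lift $F$ with $\la F(z),F(w)\ra=k(z,w)$. In particular it is degenerate if and only if $k$ has finite rank.
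\item[(C2)] If $S$ is simply connected, a \K\ immersion of a connected open subset into $\C P^\infty$ extends to a \K\ immersion of $S$.
\end{itemize}

For a bounded domain $D$, the evaluation functionals $\ev_z\in A^2(D)^*$ give Kobayashi's \K\ immersion $z\mapsto[\ev_z]$ into $\C P^\infty$ \cite{ko}. Let $f:S\to D$ be a non-constant holomorphic map, say with $f_1$ non-constant. As observed in \cite{dl}, the map $[\ev_f]$ is non-degenerate, because the powers of $f_1$ are linearly independent. Moreover, the transpose $T$ of multiplication by $z_1$ is a bounded operator with
\begin{equation}\label{mult}
T\,\ev_{f(s)}=f_1(s)\,\ev_{f(s)}.
\end{equation}

\medskip
\noindent{\bf Proof of Theorem \ref{rank}}

\noindent
For $z,w\in\PP_\lambda$ let $P_i(z,w)=\la z_i,w_i\ra$, computed with local holomorphic lifts of the $i$-th components. For $v\in\mathbb R^r$ put $P^v=\prod P_i^{v_i}$, with principal branches near the diagonal. Call a connected, locally closed complex submanifold of $\PP_\lambda$ {\em positive} if $P^\lambda$ is positive on it near each point. After shrinking $S$, we may assume that it is a positive submanifold.

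Write $\lambda=v_0+\sum_{j=1}^l\mu_jv_j$, where $v_j\in\mathbb Q^r$ and $1,\mu_1,\dots,\mu_l$ are linearly independent over $\mathbb Q$. Subtracting rational numbers from the $\mu_j$, we make them so small that $v_0$ has positive entries. We may replace $\lambda$ by a positive integer multiple $q\lambda$, since $F$ is degenerate whenever $F^{\otimes q}$ is. So assume that all $v_j\in\mathbb Z^r$, and put $R_j=P^{v_j}$ for $1\le j\le l$.

Let $X$ be the Zariski closure of $S$; it is irreducible. Among the positive submanifolds that are Zariski dense in $X$, choose one, $A$, of maximal dimension $d$. Fix $o\in A$ and use the standard affine chart centred at $o$, in which $P_i=1+\la z_i,w_i\ra$. Let $X^\circ$ be the part of $X$ in this chart. We shall prove
\begin{equation}\label{goal}
R_j\equiv1\ \text{ on }X^\circ\times X^\circ,\qquad 1\le j\le l.
\end{equation}
Then $P^\lambda=P^{v_0}$ on an open subset of $S$, and this kernel has finite rank. If $r=1$, (\ref{goal}) also forces $\lambda=v_0$. So (\ref{goal}) proves the theorem.

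Parametrize $A$ near $o$ by $a(t)$, with $t$ in a small ball $B\subset\C^d$ and $a(0)=o$. The Taylor coefficients of $R_j(z,a(t))$ in $\bar t$ are polynomials in $z$. By Hilbert's basis theorem, finitely many of them form a map $U:X^\circ\to\C^m$ such that $U(z)=U(z')$ implies equality of all the coefficients at $z$ and $z'$. Since $A$ is Zariski dense,
\begin{equation}\label{fibre}
U(z)=U(z')\ \Longrightarrow\ R_j(z,\cdot)=R_j(z',\cdot)\ \text{ as rational functions on }X.
\end{equation}
As $R_j(o,\cdot)=1$, it suffices to show that $U$ is constant. Suppose it is not.

Consider the space of germs of $d$-dimensional submanifolds of $\PP_\lambda$, and in it the connected component of the germ $(A,o)$. Let $\mathcal T$ be the universal cover of this component, with its natural immersion $\pi:\mathcal T\to X$. By (C2) there is a \K\ immersion $F:\mathcal T\to\C P^\infty$. So every small piece of $\pi(\mathcal T)$ is positive, and it is Zariski dense in $X$. Put $E=\pi(\mathcal T)\cap X^\circ$.

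\step{Step 1: $U$ is bounded on $E$.}
If all representatives are taken of unit length, then
$$|\la F(x),F(y)\ra|=\prod_i|P_i(\pi x,\pi y)|^{\lambda_i},\qquad x,y\in\mathcal T.$$
Indeed this holds near the diagonal. Both sides are real analytic outside a complex hypersurface of $\mathcal T\times\overline{\mathcal T}$, whose complement is connected and dense.

Hence, for $z\in E$, the function $\prod_i|P_i(a(t),z)|^{\lambda_i}$ is the modulus of a holomorphic function on $B$. Along any irreducible hypersurface of $B$ we get
$${\rm ord}\,P^{v_0}(a(\cdot),z)+\sum_j\mu_j\,{\rm ord}\,R_j(a(\cdot),z)\in\mathbb Z.$$
By linear independence, each $R_j(a(\cdot),z)$ has neither zeros nor poles in $B$.

Given a sequence $z_n\in E$, write $R_j(a(t),z_n)=c_n\alpha_n(t)/\beta_n(t)$. Here $\alpha_n,\beta_n$ are polynomials of bounded degree in $a(t)$, normalized to have supremum norm $1$ on $B$. They lie in a finite dimensional space, so along a subsequence they converge to $\alpha,\beta\not\equiv0$. In suitable linear coordinates $(t',t_d)$, the product $\alpha\beta$ has no zero on a set $\{|t'|\le\epsilon',\,|t_d|=\epsilon\}$. By the maximum principle, the holomorphic functions $\alpha_n/\beta_n$ and $\beta_n/\alpha_n$ are uniformly bounded near $0$. So is $c_n=(\beta_n/\alpha_n)(0)$. By Cauchy's estimates $U(z_n)$ has a bounded subsequence, which proves Step 1.

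\step{Step 2: an extremal point.}
Let $Y$ be the Zariski closure of $U(X^\circ)$. By generic smoothness there is a polynomial $Q$, not identically zero on $Y$, such that $Y\cap\{Q\ne0\}$ is smooth and $U$ has local holomorphic sections over it. The function $\psi(y)=\log|Q(y)|+|y|^2$ attains its maximum over the compact set $\overline{U(E)}$ at a point $y_0$. We have $Q(y_0)\ne0$, since $E$ is Zariski dense.

Take a section $\sigma$ near $y_0$ and extend it holomorphically to a neighbourhood in $\C^m$. Put $k(y,y')=P^{\lambda-v_0}(\sigma y,\sigma y')$. Let $B_0$ be the ball with centre $y_0$ and small radius $\epsilon$, so that $Q\neq0$ on $B_0$. Applying (\ref{fibre}) in each variable gives
\begin{equation}\label{factor}
P^\lambda(z,w)=P^{v_0}(z,w)\,k(Uz,Uw)
\end{equation}
for nearby points $z,w\in X^\circ\cap U^{-1}(B_0)$.

Expanding $k$ in a power series, write $k(y,y')=\la J\phi(y),\phi(y')\ra$ on $B_0\times B_0$. Here $\phi(y)\in\ell^2$ is the vector of monomials in $(y-y_0)/2\epsilon$, and $J$ is bounded and self-adjoint. Also write $P^{v_0}(z,w)=\la\Psi(z),\Psi(w)\ra$, with $\Psi$ a Segre--Veronese map.

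\step{Step 3: continuation beyond $y_0$.}
Choose $z_1\in E$ such that $y_1=U(z_1)$ satisfies $|y_1-y_0|<\epsilon/4$ and $\psi(y_1)>\psi(y_0)-\epsilon^2/4$. Let $A'$ be a small piece of $\pi(\mathcal T)$ through $z_1$. Let $W$ be the closed span of the vectors $\Psi(z)\otimes\phi(Uz)$, $z\in A'$. By (\ref{factor}), the Hermitian form defined by $1\otimes J$ is positive semidefinite on $W$.

Consider the points $(z,y)\in\PP_\lambda\times B_0$ that lie in the closure of the graph of $U$ and satisfy $\Psi(z)\otimes\phi(y)\in W$. They form a closed analytic set. Let $Z$ be an irreducible component of it containing the graph of $U|_{A'}$.

The regular points of $Z$ lying over $X^\circ$ form a dense connected subset of $Z$. This subset is the graph of $U$ over a submanifold $A''$, which is Zariski dense in $X$ and is positive by (\ref{factor}). By the maximality of $d$ we have $\dim Z=d$. So $A''$ and $A'$ share an open piece, and therefore $A''\subset E$.

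Since $\PP_\lambda$ is compact, Remmert's theorem shows that the projection $Y'$ of $Z$ is a closed irreducible analytic subset of $B_0$. It contains $y_1$ and lies in $\overline{U(E)}$. It has positive dimension, because $U$ is not constant on $A'$. The function $\psi(y)-|y-y_1|^2$ is pluriharmonic on $B_0$. So the maximum principle gives $y\in Y'$ with $|y-y_1|=\epsilon/2$ and
$$\psi(y)\ge\psi(y_1)+\epsilon^2/4>\psi(y_0).$$
This contradicts the choice of $y_0$.
\fdim

To pass to weak relatives we need the following lemma. For Einstein submanifolds of $\C P^N$, extension to a complete submanifold is due to Hulin \cite{hu}.

\begin{lemma}\label{complete}
Every point of a Ricci-flat complex submanifold $A\subset\PP_\lambda$ has a neighbourhood that is open in a complete Ricci-flat immersed complex submanifold.
\end{lemma}
\dimostr
Let $d=\dim A$. The bundle $T\C P^N$ is a Hermitian holomorphic subbundle of $\Lambda^2\C^{N+1}\otimes\mathcal O(2)$, and the trivial line bundle is one of $\C^{N+1}\otimes\mathcal O(1)$. Hence $\Lambda^dT\PP_\lambda$ is a Hermitian holomorphic subbundle of $V\otimes\mathcal O(2d,\dots,2d)$, for some finite dimensional Hermitian space $V$.

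After shrinking $A$, there is a holomorphic section $\xi$ of $\Lambda^dTA$ of length one. In a local frame, $\xi$ is a $V$-valued function with $|\xi|^2=|\Psi|^2$, where $\Psi$ is the Segre--Veronese map of multidegree $(2d,\dots,2d)$. Polarizing, $\xi=\Lambda\Psi$ for a linear isometry $\Lambda$ defined on the span of $\Psi(A)$. This formula extends $\xi$ to the Zariski closure $X$ of $A$, as a nowhere vanishing algebraic section. By Zariski density its values are decomposable elements of $\Lambda^dT\PP_\lambda$. They define a subbundle of $T\PP_\lambda|_X$ extending $TA$.

Near any point of $X$, in suitably ordered affine coordinates, this subbundle is spanned by regular rational vector fields $Y_a=\partial_a+\sum_{b>d}c_{ab}\partial_b$, $a\le d$. Along $A$ they annihilate the ideal of $X$ and their brackets vanish. By Zariski density the same holds along $X$. So their flows preserve $X$ and commute on it. Through each point of $X$ there is thus a unique integral manifold in $X$, and by compactness it contains a closed ball of fixed radius about that point. Therefore the maximal integral manifold containing $A$ is complete. It is Ricci-flat by analyticity.
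\fdim

\noindent{\bf Proof of Theorem \ref{main}}

\noindent
A common \K\ submanifold of $(D,cg_B)$ and $\PP_\lambda$ would, after rescaling, be a \K\ submanifold of $\PP_{\lambda/c}$ with the non-degenerate immersion $[\ev_f]$. Theorem \ref{rank} excludes this. So the two manifolds are not relatives.

Suppose they are weakly relatives. Then some Riemannian manifold $S$ has parallel complex structures $J_1,J_2$ and \K\ immersions $f:(S,J_1)\to(D,cg_B)$ and $(S,J_2)\to\PP_\lambda$. We use the local de Rham decomposition, as in \cite{dl} and in the work of Placini described in \cite{lmz}. Both structures preserve each non-flat irreducible factor. On a factor that is not Ricci-flat we have $J_1=\pm J_2$, since otherwise its holonomy would be quaternionic. As complex conjugation is an isometry of $\PP_\lambda$, such a factor would make the two manifolds relatives. Hence $S$ is Ricci-flat.

By Lemma \ref{complete} we may take $S$ open in a complete, simply connected, real analytic Ricci-flat manifold $\hat S$. The parallel tensor $J_1$ extends to $\hat S$. By (C2), $[\ev_f]$ extends to a holomorphic map $[F]$ on $(\hat S,J_1)$. The identity $TF\wedge F=0$, given on $S$ by (\ref{mult}), persists on $\hat S$. So $TF=\phi F$, where $\phi$ is a holomorphic function extending $f_1$, with $|\phi|\le\|T\|$. But a bounded harmonic function on a complete manifold of non-negative Ricci curvature is constant \cite{yau}. This is a contradiction.
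\fdim

The first part of Theorem \ref{flat} depends on a Liouville theorem that is special to dimension two.

\begin{lemma}\label{liouville}
Let $V\subset\C^2$ be a closed irreducible analytic curve and $\phi$ an entire function. If $|\phi(x)|\le1$ and $|\phi(x)-\phi(y)|\le C|x-y|$ for all $x,y\in V$, then $\phi$ is constant on $V$.
\end{lemma}
\dimostr
Suppose not. Then $V$ is not a line. Since $1,\phi,\phi^2,\phi^3$ are linearly independent on $V$, we may replace $\phi$ by a power and assume that it does not agree on $V$ with an affine function.

Let $F$ be a reduced equation of $V$. For $x\in V_{\rm reg}$ and $v\in\C^2\setminus\{0\}$ put
$$w(x,v)=\max\Big\{|g(x,v,\tau)|:\ \frac{F(x+\tau v)}{\tau}=0\Big\},\qquad g(x,v,\tau)=\frac{\phi(x+\tau v)-\phi(x)}{\tau}.$$
Both quotients are extended holomorphically to $\tau=0$, and $w=0$ if there is no root. At the roots, $|g|\le C|v|$ and $|\tau g|\le2$. So, locally and for large $R$, the function $\max(w,2/R)$ involves only the roots with $|\tau|<R$, and these form a finite branched cover. Hence $w$ is continuous and $\log w$ is plurisubharmonic in $(x,v)$. Also $w(x,\zeta v)=|\zeta|\,w(x,v)$.

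Fix $x$. For all directions $v$ but countably many, the line $x+\C v$ meets $V$ only at smooth points, and transversally. Suppose $v$ is such a direction and $w(x,v)>0$. Then near $(x,v)$ the function $w$ is the maximum of the moduli of finitely many holomorphic branches of $g$. Let $g_v$ be a branch attaining the maximum at $(x,v)$.

With $d\sigma$ the invariant measure on the unit sphere $S^3$, define
$$e^{-\mathcal E(x)}=\int_{S^3}w(x,v)^{-2}d\sigma(v)={\rm const}\int_\C \frac{dA(\zeta)}{w(x,(1,\zeta))^{2}(1+|\zeta|^2)}.$$
The function $\mathcal E$ is bounded above. Only constants can be entire and square integrable for the weight in the last integral. So, up to an additive constant, $\mathcal E(x)$ is the logarithm of the Bergman kernel of this weight. Berndtsson's theorem \cite[Theorem 1.1]{be} states that, for a plurisubharmonic function $\Phi$ on a pseudoconvex domain, the logarithm of the fibrewise Bergman kernel with weight $e^{-\Phi}$ is plurisubharmonic or identically $-\infty$. Thus $\mathcal E$ is subharmonic on $V_{\rm reg}$, or identically $-\infty$.

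Take $x_*\in V_{\rm reg}$ with $w(x_*,\cdot)\not\equiv0$. We claim that $\mathcal E(x_*)>-\infty$. The Riesz measure of $\log w(x_*,\cdot)$ on $\C P^1$ has mass one, and $w^{-2}$ is integrable unless this measure is a single atom. In that case $w(x_*,\cdot)=|\ell|$ with $\ell$ linear. The maximum principle then gives $g_v(x_*,\cdot)=e^{i\theta}\ell$ near a generic $v$. So $\phi(y)=\phi(x_*)+e^{i\theta}\ell(y-x_*)$ on an open subset of $V$, which was excluded. This proves the claim.

Let $x_j$ be the singular points of $V$. Put $b(x)=\sum c_j\log|x-x_j|$, with $c_j>0$ so small that $b(x_*)>-\infty$ and $b\le C\log(2+|x|)$. For $0<\epsilon<1$, the function
$$\mathcal E+|\phi|^2+\int_{S^3}w^2d\sigma+\epsilon\,(b-|x|^2)$$
attains its maximum on $V_{\rm reg}$ at a point $x_\epsilon$. Comparison with $x_*$ gives $\mathcal E(x_\epsilon)\ge-C$, uniformly in $\epsilon$.

Parametrize $V$ by $x(s)$, with $x(0)=x_\epsilon$ and $\xi_\epsilon=x'(0)$ a unit vector. Compare the value at $s=0$ with the means over small circles. All terms except $-\epsilon|x|^2$ are subharmonic, and $w\ge|g_v|$ with equality at $(x_\epsilon,v)$. So Fatou's lemma gives
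$$|d\phi(\xi_\epsilon)|^2+\int_{S^3}|\partial_sg_v|^2d\sigma\le\epsilon.$$

Now move $x$ along $V$ and vary $v$ so that $\tau$ and $x+\tau v$ stay fixed. Differentiating $g_v$ yields
$$\partial_{\xi_\epsilon}g_v=\tau\,\partial_sg_v+d\phi(\xi_\epsilon),$$
where $\partial_{\xi_\epsilon}$ is the complex derivative in the variable $v$. Since $|\tau g_v|\le2$, the function $W_\epsilon=w(x_\epsilon,\cdot)^2$ satisfies
$$|\partial_{\xi_\epsilon}W_\epsilon|\le2|\partial_sg_v|+C|d\phi(\xi_\epsilon)|\qquad\text{almost everywhere on }S^3.$$
The left side is also the distributional derivative, because plurisubharmonic functions have locally integrable gradients. By homogeneity, $\partial_{\xi_\epsilon}W_\epsilon\to0$ in $L^2_{\rm loc}$ as $\epsilon\to0$.

By the compactness theorem for plurisubharmonic functions, along a sequence $\epsilon\to0$ we have $\xi_\epsilon\to\xi$ and $W_\epsilon\to W$ almost everywhere, with local uniform bounds. The limit $W$ is real and homogeneous, and $\partial_\xi W=0$. So $W$ is a constant multiple of $|\det(v,\xi)|^2$, and $\int_{S^3}W^{-1}d\sigma=\infty$. By Fatou's lemma this contradicts $\mathcal E(x_\epsilon)\ge-C$.
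\fdim

\noindent{\bf Proof of Theorem \ref{flat}(i)}

\noindent
We may take $N=2$ and, after a dilation, $c=1$. A local isometry between Riemann surfaces is holomorphic or antiholomorphic, and a flat \K\ surface contains flat holomorphic discs. So it suffices to exclude a disc $S$ with \K\ immersions $f:S\to D$ and $h:S\to\C^2$.

Put $k_x=(x^\alpha/\sqrt{\alpha!})_\alpha\in\ell^2$, so that $\la k_x,k_y\ra=e^{\la x,y\ra}$. By (C1), after shrinking $S$, a linear isometry maps each $\ev_{f(s)}$ to a non-zero multiple of $k_{h(s)}$. By (\ref{mult}) there is then a bounded operator $T$ on $\ell^2$ with $Tk_{h(s)}=f_1(s)k_{h(s)}$.

Let $\phi(x)=\la Tk_x,k_0\ra$, an entire function. The closed analytic set $Z=\{x:Tk_x=\phi(x)k_x\}$ contains $h(S)$, and $|\phi|\le\|T\|$ on $Z$. For $x,y\in Z$, choose unit multiples $e_x,e_y$ of $k_x,k_y$ with $\la e_x,e_y\ra=e^{-|x-y|^2/2}$. Then
$$|\phi(x)-\phi(y)|=|(T-\phi(y))(e_x-e_y)|\le2\|T\|\,|x-y|.$$
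Since $\phi\circ h=f_1$ is not constant, Liouville's theorem gives $Z\ne\C^2$. The component of $Z$ containing $h(S)$ then contradicts Lemma \ref{liouville}.
\fdim

The proof of Theorem \ref{flat}(ii) has to overcome two problems.

The first is to find a curve in $\C^3$ for which the conclusion of Lemma \ref{liouville} fails. We construct a properly embedded disc that is uniformly flat, a condition introduced for hypersurfaces in \cite{osv}. On this disc $e^{\la h(z),h(w)\ra}$ is close to a weighted Bergman kernel.

The second is to turn this approximation into an exact identity. We correct the weight in two auxiliary variables, with one correction for each pair of points of a net in the disc, and then apply a fixed point theorem.

Write $d(z)=1-|z|$ for $z\in\D$.

\begin{lemma}\label{curve}
There are a holomorphic map $h_1:\D\to\C^3$ with $h_1(0)=0$, and constants $c,C>0$, such that
$$|h_1(z)-h_1(w)|\ge\frac{c\,|z-w|}{\min(d(z),d(w))^{7}},\qquad |h_1^{(j)}(z)|\le \frac{C}{d(z)^{12+j}}\quad(j=0,1,2).$$
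\end{lemma}
\dimostr
By Ramey and Ullrich \cite[Proposition 5.4]{ru}, there are holomorphic functions $f_1,f_2$ on $\D$ with $1/d\le|f_1|+|f_2|\le C/d$. Put $g=(f_1^{12},f_2^{12})$ and $h_0=(g,zg):\D\to\C^4$. The divided difference
$$k=(k',k'')=\frac{h_0(z)-h_0(w)}{z-w}$$
satisfies $k''-wk'=g(z)$ and $k''-zk'=g(w)$. So on
$$\Sigma_j=\{(z,w):2^{-j-1}<\min(d(z),d(w))\le2^{-j}\}$$
we have $|k|\ge c2^{12j}$. Cauchy's estimates give $|\nabla k|\le C2^{14j}$ on the convex hull of $\Sigma_j$.

Choose in $\Sigma_j$ a net of mesh $\epsilon2^{-7j}$, with at most $C\epsilon^{-4}2^{28j}$ points. Within one mesh, $k$ varies by at most $C_1\epsilon2^{7j}$. Let $\Pi$ be a random $3\times4$ matrix, uniformly distributed in the Hilbert--Schmidt unit ball. At a given net point, the probability that $|\Pi k|\le2C_1\epsilon2^{7j}$ is at most $C(\epsilon2^{-5j})^6$. The sum of these probabilities over all net points is at most $C\epsilon^2\sum_j2^{-2j}$, which is less than $1$ for small $\epsilon$. So some $\Pi$ satisfies $|\Pi k|\ge C_1\epsilon2^{7j}$ on every $\Sigma_j$. Take $h_1=\Pi(h_0-h_0(0))$.
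\fdim

Put $h=Mh_1$, with $M$ large. This is a proper embedding, and
\begin{equation}\label{growth}
d^{-7}\le C(1+|h|),\qquad |h|\le CMd^{-12},\qquad |h'|\le CM(1+|h|)^2.
\end{equation}
Set
$$\delta(z,w)=|h(z)-h(w)|,\qquad d\mu=\pi^{-1}|h'|^2dA,\qquad \hat u=ue^{-|h|^2/2},\qquad u^\#(z)=\int_{\delta(z,\cdot)\le4}|\hat u|\,d\mu.$$
Let $\HH$ be the Hilbert space of holomorphic functions on $\D$ with $\|u\|^2=\int|\hat u|^2d\mu<\infty$.

For small $\eta>0$, let $\{p_i\}$ be a maximal $\eta$-separated set for the metric $\delta$, and write $\delta_{ij}=\delta(p_i,p_j)$. Let $\{\psi_i\}$ be a continuous partition of unity, with $\psi_i$ supported in $\{\delta(\cdot,p_i)\le2\eta\}$ and $\mu_i=\int\psi_i\,d\mu>0$. From now on, constants denoted by $C$ are independent of $M$, $\eta$ and the parameters $\theta$, $n_0$ introduced below.

\begin{lemma}\label{frame}
For $M$ large and $\eta$ small the following hold.
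\begin{itemize}
\item[\rm(a)] $\int e^{-\delta(z,\cdot)/2}d\mu\le C$ and $\sum_j\mu_je^{-\delta(z,p_j)/2}\le C$ for all $z$.
\item[\rm(b)] If $u,v$ are holomorphic and $\delta(z,w)\le1$, then $|\hat u(w)|\le Cu^\#(z)$ and
$$\big|\hat u(w)\overline{\hat v(w)}-\hat u(z)\overline{\hat v(z)}\big|\le C\delta(z,w)\,u^\#(z)v^\#(z).$$
\item[\rm(c)] There are $\gamma_i\in\HH$ with $|\hat\gamma_i|\le Ce^{-2\delta(\cdot,p_i)}$ such that $u=\sum_i\mu_i\hat u(p_i)\gamma_i$ for all $u\in\HH$.
\item[\rm(d)] For a Hermitian form $B$ on $\HH$ put $[B]=\sup_{i,j}|B(\gamma_i,\gamma_j)|e^{\delta_{ij}}$. Then $e^{\la h(z),h(w)\ra}$ is the reproducing kernel of $\HH$ for a scalar product $\la\cdot,\cdot\ra+B_*$, where $B_*$ is bounded and $[B_*]\to0$ as $M\to\infty$, uniformly in $\eta$.
\end{itemize}
\end{lemma}
\dimostr
Fix $\Lambda\ge8$ and $z\in\D$, and use the coordinate $\zeta=|h'(z)|(w-z)$. By Lemma \ref{curve}, $|h'|\ge cMd^{-7}$ and $|h''|\le CMd^{-14}$. So Taylor's formula gives, for $|\zeta|<\Lambda$,
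$$\delta(z,w)=(1+o(1))|\zeta|,\qquad d\mu=(1+o(1))\,\pi^{-1}dA(\zeta),$$
as $M\to\infty$, uniformly in $z$ and $\zeta$. If $\delta(z,w)\le\Lambda/2$, then $|w-z|\le C\Lambda d(z)^7/M$ by Lemma \ref{curve}. The Taylor remainder is then at most $C\Lambda^2/M$, so $|\zeta|<\Lambda$. In particular, $\delta$-balls of radius $1$ have measure at most $C$. Covering $\C^3$ by small balls gives (a).

The function
$$F_u(\zeta)=u(w)\,e^{-\la h(w),h(z)\ra+|h(z)|^2/2}$$
is holomorphic, $F_u(0)=\hat u(z)$, and $F_u\overline{F_v}=\hat u\overline{\hat v}\,e^{\delta^2}$. So (b) follows from Cauchy's estimates on $|\zeta|<3$.

Put $e_z=e^{\la h,h(z)\ra-|h(z)|^2/2}$, so that $|\hat e_z|=e^{-\delta(z,\cdot)^2/2}$. Define operators $\mathcal P$ and $\mathcal S$ by
$$\mathcal Pu(z)=\la u,e^{\la h,h(z)\ra}\ra,\qquad \mathcal Su=\sum_i\mu_i\hat u(p_i)e_{p_i}.$$
The series converges in $\HH$ by (a), (b) and Schur's test. Call an operator $\mathcal A$ {\em $\epsilon$-small} if $|\widehat{\mathcal Au}(z)|\le\epsilon\int|\hat u|e^{-3\delta(z,\cdot)}d\mu$ for all $u$ and $z$.

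We compare $\mathcal P$ with the mean value property, as in \cite{bbs}:
$$\widehat{\mathcal Pu}(z)=\int F_ue^{-\delta^2}d\mu,\qquad \hat u(z)=\frac{1}{\pi(1-e^{-\Lambda^2})}\int_{|\zeta|<\Lambda}F_ue^{-|\zeta|^2}dA(\zeta).$$
The difference is at most
$$(2e^{-\Lambda^2}+o(1))\int|\hat u|e^{-\delta^2/2}d\mu+\int_{\delta\ge\Lambda/2}|\hat u|e^{-\delta^2/2}d\mu.$$
Choosing first $\Lambda$ and then $M$ large, $\mathcal P-1$ is $\epsilon$-small, with $\epsilon\to0$ as $M\to\infty$. Applying (b) with $v=e_z$ shows that $\mathcal S-\mathcal P$ is $C\eta$-small.

By (a), an $\epsilon$-small operator has norm at most $C\epsilon$ on $\HH$, and also for each of the norms $\sup|\hat u|e^{2\delta(\cdot,p_i)}$. So $\mathcal P$ and $\mathcal S$ are inverted by Neumann series in all these norms. The functions $\gamma_i=\mathcal S^{-1}e_{p_i}$ satisfy (c).

Finally, $\mathcal P$ is self-adjoint and $\la\mathcal P^{-1}u,e^{\la h,h(z)\ra}\ra=u(z)$. So (d) holds with $B_*(u,v)=\la(\mathcal P^{-1}-1)u,v\ra$, because
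$$|B_*(\gamma_i,\gamma_j)|\le C\epsilon\int e^{-2\delta(\cdot,p_i)-2\delta(\cdot,p_j)}d\mu\le C\epsilon e^{-\delta_{ij}}.$$
\fdim

Let $\B$ be the unit ball of $\C^2$. Let $\chi(t)$ be the probability density on $\B$ proportional to $\exp(-(1-|t|)^{-7})$. The exponents in the next lemma are merely convenient choices.

\begin{lemma}\label{rings}
There is $c_0\in(0,1)$ with the following property. For all large $n$ there are a polynomial $s_n$ on $\C^2$ with $s_n(0)=0$, and lower semicontinuous probability densities $N_{n,\sigma,\omega}\le Cn^{52}$ with compact support in $\B$, defined for $|\log\sigma|\le n^{27}$ and $\omega\in\C$, $|\omega|\le1$, such that:
\begin{itemize}
\item[\rm(a)] $N_{n,\sigma,\omega}$ depends continuously on $\omega$, and $\frac12N_{n,\sigma,0}\le N_{n,\sigma,\omega}\le\frac32N_{n,\sigma,0}$.
\item[\rm(b)] For $f$ holomorphic on $\B$ and $x,y\in\C$,
$$\int(x+ys_n)\bar f\,N_{n,\sigma,\omega}=x\bar f_0+\sigma^2y\bar f_1+c_0\sigma(\bar\omega x\bar f_1+\omega y\bar f_0).$$
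Here $f_0=f(0)$, and $f_1$ is the coefficient of $s_n$ in the Taylor expansion of $f$, in linear coordinates in which $s_n$ is a monomial.
\item[\rm(c)] $|s_n|\le e^{-n^{34}}$ on $\{|t|\le1-n^{-5}\}$ and on the support of every $N_{m,\sigma,\omega}$ with $m\ne n$. Also $\int|s_n|^2\chi\le e^{-n^{34}}$.
\end{itemize}
\end{lemma}
\dimostr
Fix a continuous radial probability density $\nu$ on $\C$, supported in $\{1/2<|s|<2\}$, with $\int|s|^2\nu=1$. Put $\beta(s)=\epsilon(b-|s|^2)$, where $b=\int|s|^6\nu/\int|s|^4\nu$. Take $\epsilon>0$ so small that $|s\beta|\le1/2$ on the support of $\nu$. Then $\int\beta|s|^4\nu=0$, and $c_0=\frac12\int\beta|s|^2\nu$ is positive by the Cauchy--Schwarz inequality. Let $\nu_\omega=(1+\beta\,{\rm Re}(\bar\omega s))\nu$.

Let $(t',t'')$ be unitary coordinates with $t'=t_1\cos\frac1n+t_2\sin\frac1n$. With $k=n^{40}$, put
$$s_n=\Big(\frac{t'}{1-n^{-6}}\Big)^{k},\qquad N_{n,\sigma,\omega}=\frac{k\,|s_n/\sigma|^2}{|t'|^2}\,\nu_\omega(s_n/\sigma)\cdot\frac{n^{12}}{\pi}{\bf 1}_{\{|t''|<n^{-6}\}}.$$
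On the support, $|t'|=1-n^{-6}+O(n^{-13})$. So the support lies in a closed polydisc contained in $\B$. The law of $s_n/\sigma$ is $\nu_\omega$. The density is invariant under rotations of $t''$ and under multiplication of $t'$ by $k$-th roots of unity, so only the terms of $f$ that are powers of $s_n$ contribute to (b). Now (b) follows from the moments
$$\int s\,\nu_\omega=c_0\omega,\qquad\int|s|^2\nu_\omega=1,\qquad\int\bar s^l\nu_\omega=\int s\bar s^l\nu_\omega=0\quad(l\ge2).$$
Part (a) is clear.

If $|t'|\le1-n^{-5}$, then $|s_n|\le e^{-n^{34}}$. For $m\ne n$, the angle $\vartheta=|1/n-1/m|$ is at least $1/(2\min(m,n)^2)$. So on the support of $N_{m,\sigma,\omega}$,
$$|t'|\le\cos\vartheta+m^{-6}\vartheta\le1-\vartheta^2/4\le1-n^{-5}.$$
Finally, $|s_n|\le e^{2n^{34}}$ on $\B$, while $\chi\le Ce^{-n^{35}}$ for $|t|>1-n^{-5}$. This proves (c).
\fdim

\noindent{\bf Proof of Theorem \ref{flat}(ii)}

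\noindent
Let $\varrho$ be a bounded, positive, lower semicontinuous function on $\Omega=\D\times\B$. Then
$$D=\{(z,t,\zeta)\in\Omega\times\C:\ \pi|\zeta|^2<\varrho(z,t)\}$$
is a bounded domain in $\C^4$. Expansion in powers of $\zeta$ shows that on $\{\zeta=0\}$ its Bergman kernel is the Bergman kernel of $\Omega$ with weight $\varrho$; this is the Forelli--Rudin construction, see \cite{li}. By Aronszajn's restriction theorem \cite{ar}, the further restriction to $\{t=0\}$ is the reproducing kernel of the quotient norm
$$Q_\varrho(u)=\inf\Big\{\int_\Omega|v|^2\varrho:\ v\in\mathcal O(\Omega),\ v(\cdot,0)=u\Big\}.$$
We identify quadratic forms with their polarizations. By Lemma \ref{frame}(d), it suffices to find $\varrho$ such that $Q_\varrho$ is finite exactly on $\HH$ and equals $\|\cdot\|^2+B_*$ there.

We shall choose a small $\theta>0$, then $M$ and $\eta$, and last a large integer $n_0$. Let $\mathcal K$ be the set of infinite Hermitian matrices $a=(a_{ij})$ with $|a_{ij}|\le\theta e^{-\delta_{ij}}$. It is convex, and compact for entrywise convergence. For $a\in\mathcal K$, the form
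$$B_a(u,v)=\sum_{i,j}\mu_i\mu_ja_{ij}\,\hat u(p_i)\overline{\hat v(p_j)}$$
is bounded on $\HH$ by Schur's test. We construct a weight $\varrho^a$ whose quotient norm is close to $\|\cdot\|^2+B_a$.

\step{Step 1: one weight for each pair of points.}
List the pairs $i<j$ in order of non-decreasing $r=\max(|h(p_i)|,|h(p_j)|)$. Give the $m$-th pair the label $n=n_0+m+\lceil r\rceil$. The labels are distinct. Counting $\eta$-separated points in a ball of $\C^3$ gives
\begin{equation}\label{label}
r\le n\le n_0+C\eta^{-12}(1+r)^{12}.
\end{equation}
Below, sums over $n$ run over these labels.

Fix a pair with label $n$, and write $p=p_i$, $q=p_j$. Let $\Delta_n=\{|z|<\rho\}$ with $\rho=1-1/n$, and let $K_n(z,w)=\rho^2/\pi(\rho^2-z\bar w)^2$ be its Bergman kernel. For $n_0$ large, (\ref{growth}) gives $d(p),d(q)\ge n^{-1/2}$ and $|h|\le n^{13}$ on $\Delta_n$. By Lemma \ref{frame}(b) and (c),
\begin{equation}\label{sup}
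\sup_{\Delta_n}|u|\le e^{n^{26}}\|u\|,\qquad \sup_{\Delta_n}|\gamma_l|\le e^{n^{26}}e^{-2|h(p_l)|}.
\end{equation}
Put $\kappa=K_n(p,q)/\sqrt{K_n(p,p)K_n(q,q)}$. For $M$ large, Lemma \ref{curve} gives
$$\frac1{|\kappa|}=1+\frac{\rho^2|p-q|^2}{(\rho^2-|p|^2)(\rho^2-|q|^2)}\le1+\delta_{ij}^2.$$
Define $m_n>0$ and $\omega\in\C$ by
\begin{equation}\label{omega}
m_n=\frac{4\theta\mu_i\mu_je^{-\delta_{ij}}}{c_0^2|\kappa|}\le C\theta\mu_i\mu_je^{-\delta_{ij}/2},\qquad -\frac{m_nc_0^2\,\bar\kappa\,\omega}{4-|\kappa|^2}=\mu_i\mu_ja_{ij}.
\end{equation}
Then $|\omega|\le1$. Put $\omega_p=1$, $\omega_q=\omega$ and $\sigma_*=e^{n^{27}}$. For $x\in\{p,q\}$, let $\sigma_x^2=e^{|h(x)|^2}/K_n(x,x)$, and let $b_x$ be the uniform probability density on the disc $\{|z-x|<n^{-10}\}$. Define
$$\varrho_n(z,t)=m_n\Big(\sigma_*^{-2}\,{\bf 1}_{\Delta_n}(z)N_{n,\sigma_*,0}(t)+\sum_{x=p,q}e^{-|h(x)|^2}b_x(z)N_{n,\sigma_x,\omega_x}(t)\Big).$$
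Since $m_ne^{-|h(x)|^2}\le Ce^{-r/2}$, (\ref{label}) shows that $\sum_n\sup\varrho_n<\infty$. Also $\sum_n\int\varrho_n\le C$, by Lemma \ref{frame}(a).

\step{Step 2: the quotient norm $Q_n$ of $\varrho_n$.}
Let $\mathcal L=L^2(b_p)\oplus L^2(b_q)$. For $u\in\mathcal O(\D)$ and $y\in A^2(\Delta_n)$, define elements of $\mathcal L$ by
$$Iu=\big(e^{-|h(x)|^2/2}u\big)_{x=p,q},\qquad Jy=\big(K_n(x,x)^{-1/2}y\big)_{x=p,q}.$$
Let $O$ be the operator on $\mathcal L$ that multiplies the component $x$ by $\bar\omega_x$. Put
$$y_n=-c_0J^*(1+JJ^*)^{-1}OIu.$$
This function is an average of kernels $K_n(\cdot,w)$ with $d(w)\ge\frac12n^{-1/2}$. Hence it is holomorphic on $\D$, and
\begin{equation}\label{ybound}
\sup_\D|y_n|\le Cn\sup_{\Delta_n}|u|.
\end{equation}
Let $f\in\mathcal O(\Omega)$ vanish on $\{t=0\}$. Applying Lemma \ref{rings}(b) for each $z$ gives
$$\int(u+s_ny_n)\bar f\varrho_n=m_n\big(\la y_n,f_1\ra_{A^2(\Delta_n)}+\la Jy_n+c_0OIu,Jf_1\ra_{\mathcal L}\big)=0.$$
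So $u+s_ny_n$ is a minimal extension of $u$ for the weight $\varrho_n$. With $\Gamma=1-(1+JJ^*)^{-1}$, the same lemma gives
\begin{equation}\label{Qn}
Q_n(u,v)=m_n\Big(\sigma_*^{-2}\int_{\Delta_n}u\bar v\,dA+\la Iu,Iv\ra-c_0^2\la\Gamma OIu,OIv\ra\Big).
\end{equation}

We now replace the small discs by their centres. Identify $\C^2$ with the pairs of constant functions in $\mathcal L$. The operator $JJ^*$ has integral kernel $K_n(z,w)/\sqrt{K_n(x,x)K_n(x',x')}$. So it is within $Cn^{-8}$ of the operator that equals $G=\left(\begin{smallmatrix}1&\kappa\\ \bar\kappa&1\end{smallmatrix}\right)$ on $\C^2$ and vanishes on the orthogonal complement. Hence $\Gamma$ is within $Cn^{-8}$ of $\Gamma^0=1-(1+G)^{-1}$, whose off-diagonal entries are $\kappa/(4-|\kappa|^2)$ and its conjugate.

On the disc $|z-x|<n^{-5}$ we have $|h'|\le n^3$ by (\ref{growth}), so $|h|^2$ varies there by a bounded amount. By Cauchy's estimates, the component $x$ of $I\gamma_l$ differs from $\hat\gamma_l(x)$ by at most $Cn^{-5}e^{-2\delta(x,p_l)}$.

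Let $Q_n^0$ be obtained from (\ref{Qn}) by dropping the integral, replacing $\Gamma$ by $\Gamma^0$, and replacing $Iu$ by $(\hat u(p),\hat u(q))$. By (\ref{omega}),
$$Q_n^0(u)=m_n\big(\alpha_{n,i}|\hat u(p_i)|^2+\alpha_{n,j}|\hat u(p_j)|^2\big)+2\,{\rm Re}\big(\mu_i\mu_ja_{ij}\hat u(p_i)\overline{\hat u(p_j)}\big),$$
where $\alpha_{n,i},\alpha_{n,j}\in[0,1]$ depend continuously on $a_{ij}$.

We have $m_n\le Cn^2e^{-\delta_{ij}}$. For $x,x'\in\{p,q\}$, the triangle inequality gives
$$e^{-\delta_{ij}}e^{-2\delta(x,p_l)}e^{-2\delta(x',p_{l'})}\le e^{-\delta_{ll'}}.$$
The integral in (\ref{Qn}) is controlled by (\ref{sup}), since $\delta_{ll'}\le|h(p_l)|+|h(p_{l'})|$. Altogether,
\begin{equation}\label{err1}
[Q_n-Q_n^0]\le Cn^{-3}.
\end{equation}

\step{Step 3: the main weight.}
Define real numbers $\xi_i$ by
$$\mu_i\xi_i=\mu_i^2a_{ii}-\sum_nm_n\alpha_{n,i},$$
where the sum is over the pairs containing $i$. By (\ref{omega}) and Lemma \ref{frame}(a), $|\xi_i|\le C\theta$. Fix $\theta$ so that $|\xi_i|\le1/2$. Put
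$$\varrho_0=\Big(1+\sum_i\xi_i\psi_i(z)\Big)\pi^{-1}|h'(z)|^2e^{-|h(z)|^2}\chi(t),\qquad \varrho^a=\varrho_0+\sum_n\varrho_n.$$
The weight $\varrho^a$ is positive and lower semicontinuous. It is bounded, by (\ref{growth}) and Step 1.

Since $\chi$ is radial, $u$ is its own minimal extension for $\varrho_0$. The quotient norm of $\varrho_0$ is
$$Q_0(u)=\|u\|^2+\sum_i\xi_i\int\psi_i|\hat u|^2d\mu\ge\tfrac12\|u\|^2.$$
Put $Q_0^0(u)=\|u\|^2+\sum_i\xi_i\mu_i|\hat u(p_i)|^2$. Lemma \ref{frame}(a)--(c) and the definition of $\xi_i$ give
\begin{equation}\label{err2}
[Q_0-Q_0^0]\le C\theta\eta,\qquad Q_0^0+\sum_nQ_n^0=\|\cdot\|^2+B_a.
\end{equation}

\step{Step 4: the weights hardly interact.}
Clearly $Q_{\varrho^a}\ge Q_0+\sum_nQ_n$. In particular $Q_{\varrho^a}$ is infinite outside $\HH$. On $\HH$ the form $Q_0+\sum_nQ_n$ is bounded. This follows from (\ref{Qn}), (\ref{omega}), (\ref{sup}) and the inequality $\sum_i\mu_iu^\#(p_i)^2\le C\|u\|^2$.

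For $u\in\HH$ consider the extension $v=u+\sum_ns_ny_n$. The series converges locally uniformly on $\Omega$, by (\ref{sup}), (\ref{ybound}) and Lemma \ref{rings}(c). For each weight $\varrho_m$, including $m=0$, the function $v$ is the minimal extension plus $\sum_{n\ne m}s_ny_n$. This last sum vanishes on $\{t=0\}$, so it is orthogonal to the minimal extension.

Hence the form $R'=Q_{\varrho^a}-Q_0-\sum_nQ_n$ satisfies, by Minkowski's inequality and Lemma \ref{rings}(c),
$$0\le R'(u)\le\sum_m\int\Big|\sum_{n\ne m}s_ny_n\Big|^2\varrho_m\le\Big(\sum_nCne^{-n^{34}/2}\sup_{\Delta_n}|u|\Big)^2.$$
By (\ref{sup}), $R'$ is bounded on $\HH$. By (\ref{sup}) and the Cauchy--Schwarz inequality for $R'$, we have $[R']\le C/n_0$. Combining this with (\ref{err1}) and (\ref{err2}),
$$Q_{\varrho^a}=\|\cdot\|^2+B_a+R_a,\qquad [R_a]\le C\theta\eta+C/n_0,$$
where $R_a$ is a bounded form on $\HH$.

\step{Step 5: the fixed point.}
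Choose $M$, $\eta$ and then $n_0$ so that $[B_*]+[R_a]\le\theta$ for all $a\in\mathcal K$. Then
$$a\longmapsto\big((B_*-R_a)(\gamma_i,\gamma_j)\big)_{i,j}$$
maps $\mathcal K$ into itself.

This map is continuous. If $a_k\to a$ in $\mathcal K$, then $\varrho^{a_k}\to\varrho^a$ pointwise, and the ratios $\varrho^{a_k}/\varrho^a$ lie in $[1/3,3]$. Dominated convergence, applied to the minimal extension for $\varrho^a$, gives $\limsup Q_{\varrho^{a_k}}(u)\le Q_{\varrho^a}(u)$. Montel's theorem and Fatou's lemma, applied to the minimal extensions for $\varrho^{a_k}$, give $\liminf Q_{\varrho^{a_k}}(u)\ge Q_{\varrho^a}(u)$. Also $B_{a_k}(u)\to B_a(u)$ by dominated convergence.

By the Schauder--Tychonoff theorem there is a fixed point $a$. Expanding the bounded form $B_*-R_a$ by means of Lemma \ref{frame}(c) gives $B_*-R_a=B_a$. Therefore $Q_{\varrho^a}=\|\cdot\|^2+B_*$, as required.

The formula for $K_D$ shows that $g_B$ restricts on $\D\times\{0\}$ to the metric induced by $h$. This metric is complete because $h$ is proper. For $cg_B$, use $\sqrt c\,h$.
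\fdim

\begin{remar}\rm
Theorem \ref{flat}(ii) shows that the algebraicity assumptions in \cite{ch} and \cite{chw}, and homogeneity in \cite{lmz}, cannot be replaced by boundedness of the domain when flat space is involved. Theorem \ref{main} shows that they are not needed for flag manifolds. We do not claim that the domain constructed above is pseudoconvex. We do not know whether a pseudoconvex example exists, nor whether $4$ is the least possible dimension of $D$.
\end{remar}

\end{document}
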